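\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,dsfont,hyperref}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{openp}[theorem]{Problem}

\newcommand{\C}{\mathscr C}
\newcommand{\Kd}{\mathscr K^d}
\newcommand{\Kthree}{\mathscr K^3}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\NC}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\Hc}{\mathrm H}
\newcommand{\1}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\inter}{int}
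\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Integer-valued valuations in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Ilienko, Molchanov and Vison\`a represented every integer-valued
  monotone $\sigma$-continuous valuation in the plane as a locally
  finite signed sum of Euler characteristics. We prove that this
  representation holds in dimension three and fails in every higher
  dimension. In fact, from dimension four on, such a valuation need not
  be generated by any signed measure on convex sets, even if its only
  values are $0$, $1$ and $2$. Replacing local finiteness by a
  cancellation condition, we obtain a characterization valid in all
  dimensions.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\Kd$ denote the family of compact convex subsets of $\R^d$, the
empty set included; we call them convex bodies. A function
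$\phi\colon\Kd\to\R$ with $\phi(\emptyset)=0$ is a valuation if
\[
  \phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\]
whenever $K$, $L$ and $K\cup L$ belong to $\Kd$. It is monotone if it
preserves inclusion, and $\sigma$-continuous if $K_n\downarrow K$
implies $\phi(K_n)\to\phi(K)$. The classical results of Hadwiger and
McMullen concern valuations invariant under a group of motions, see
\cite[Chapter~6]{S14}. Much less is known without invariance.

Ilienko, Molchanov and Vison\`a \cite{IMV25} studied the class $\M^d$
of all integer-valued monotone $\sigma$-continuous valuations on
$\Kd$. For $d\le2$, they proved that its members have the form
\begin{equation}
  \label{eq:repr}
  \phi(K)=\sum_n\chi(K\cap C_n^+)-\sum_n\chi(K\cap C_n^-),
\end{equation}
where $\chi(K)=\1\{K\ne\emptyset\}$ is the Euler characteristic and
$(C_n^+)$, $(C_n^-)$ are locally finite families of closed convex sets.
They also identified the families for which this sum is monotone. Their
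proof rests on Eggleston's theorem \cite{E74} on unions of planar convex
sets, and the case $d\ge3$ is posed in \cite[Problem~6.1]{IMV25}.
According to their later paper \cite{IMV26}, the line and the plane
remained the only understood cases. Both papers also conjecture that a
broad class of valuations has the more general form
\begin{equation}
  \label{eq:measure}
  \phi(K)=\mu(\C_K).
\end{equation}
Here $\C_K$ is the family of closed convex sets hitting $K$, and $\mu$
is a signed measure which is locally finite, that is, has finite total
variation on each $\C_K$; see \cite[Section~6]{IMV25} and
\cite[Conjecture~1.1]{IMV26}. The valuations shown in \cite{IMV25} to
violate \eqref{eq:measure} are not monotone, and this is suggested there
as the reason.

We determine all dimensions in which the planar result holds, and give
a substitute for the remaining ones.
\begin{enumerate}[(i)]
\item The characterization from \cite{IMV25} is valid without change for
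  $d=3$. Moreover, the number of terms needed inside a convex body $W$
  is bounded in terms of $\phi(W)$ alone (Theorem~\ref{thm:three}).
\item For every $d\ge4$, some $\phi\in\M^d$ with values in $\{0,1,2\}$
  has neither the form \eqref{eq:repr} nor the form \eqref{eq:measure}
  (Theorem~\ref{thm:four}).
\item In every dimension, $\M^d$ is characterized by a version of
  \eqref{eq:repr} in which positive and negative terms are summed in
  pairs (Theorem~\ref{thm:all}).
\end{enumerate}

Our proof of (i) needs no analogue of Eggleston's theorem. We attach to
$\phi$ a set of contact elements, which play the role of boundary points
with outer normals, and show that finitely many convex bodies account
for all of them. The values of $\phi$ on singletons are then locally
constant on the cells cut out by these bodies. A cell may have
infinitely many components, and we separate them by a Mayer--Vietoris
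argument. Both steps reduce to colouring graphs defined by points and
half-spaces in $\R^3$. Here we rely on two recent results in graph
theory, due to Abrishami et al.\ \cite{ABD26} and Davies \cite{D25}.

Section~\ref{sec:prelim} collects tools valid in all dimensions.
Section~\ref{sec:three} treats dimension three, with the colouring
result proved in Section~\ref{sec:graphs}. The counterexamples are in
Section~\ref{sec:four}, and the general characterization is in
Section~\ref{sec:all}. Section~\ref{sec:open} lists some remaining
questions.

\section{Preliminaries on integer-valued valuations}
\label{sec:prelim}

We write $B_r(x)$ for a closed ball, $K^\eps=K+B_\eps(0)$, and
\[
  H_u^+(x)=\{y\in\R^d\colon\langle u,y-x\rangle>0\}.
\]
For a valuation $\phi$, put $f(x)=\phi(\{x\})$ and
$\phi|_W=\phi(\cdot\cap W)$. If $\phi$ is integer-valued and
$\sigma$-continuous, then $\phi(K^\eps)=\phi(K)$ for all small $\eps$.

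\begin{proposition}[{\cite[Proposition~2.3]{IMV25}}]
  \label{prp:single}
  An integer-valued $\sigma$-continuous valuation on $\Kd$ is determined
  by its values on singletons.
\end{proposition}

In particular, if $Q$ runs over the closed faces of all dimensions of a
cubical grid, then the identity $\sum_Q(-1)^{d-\dim Q}\1_Q=1$ gives
\begin{equation}
  \label{eq:grid}
  \phi=\sum_Q(-1)^{d-\dim Q}\phi|_Q,\qquad\phi\in\M^d.
\end{equation}
Next we show that monotonicity can be checked near single points.

\begin{proposition}
  \label{prp:local}
  An integer-valued $\sigma$-continuous valuation $\phi$ on $\Kd$ is
  monotone if and only if each $x\in\R^d$ has a neighbourhood $V$ such
  that $\phi(K)\le f(x)$ for all convex bodies $K\subset V$.
\end{proposition}
\begin{proof}
  For necessity, take a small ball around $x$. Conversely, the condition
  with $K=\emptyset$ gives $f\ge0$, so it suffices to prove that
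  $\phi(K)\le\phi(L)$ for $\emptyset\ne K\subset L$. Consider the convex
  bodies $A$ with $K\subset A\subset L$ and $\phi(A)\le\phi(L)$. The
  intersection of a chain of such bodies equals that of a decreasing
  sequence from the chain. By $\sigma$-continuity and Zorn's lemma,
  there is a minimal such $A$.

  If $A\ne K$, then $A$ has an exposed point $x\notin K$ by
  Straszewicz's theorem. Cut $x$ off by a hyperplane $H$ parallel and
  close to an exposing one, and let $H^+\ni x$ and $H^-$ be the closed
  half-spaces bounded by $H$. The caps $A\cap H^+$ decrease to $\{x\}$,
  so we may assume that $K\subset H^-$, $A\cap H\subset V$ and
  $\phi(A\cap H^+)=f(x)$. Then
  \[
    \phi(A\cap H^-)=\phi(A)-f(x)+\phi(A\cap H)\le\phi(A),
  \]
  contrary to minimality. Hence $A=K$.
\end{proof}

For a point $z$ and a unit vector $u$, we call $(z,u)$ a \emph{contact
element} of $\phi\in\M^d$ if
\begin{equation}
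  \label{eq:contact}
  \phi\bigl(\conv(L\cup\{z\})\bigr)>\phi(L)
  \quad\text{for all }L\in\Kd\text{ with }L\subset H_u^+(z).
\end{equation}
Taking $L=\emptyset$ shows that $f(z)\ge1$.

\begin{proposition}
  \label{prp:contact}
  If $\phi\in\M^d$ and $f(y)<f(x)$, then there is a contact element
  $(z,u)$ with $y\in H_u^+(z)$ and $\|z-y\|\le\|x-y\|$.
\end{proposition}
\begin{proof}
  For a bounded convex set $A$, let $\phi(A)$ be the maximum of $\phi$
  over the convex bodies contained in $A$. For a coordinate $x_i$ and
  $a<b$, we have
  \[
    \phi(A)+\phi(A\cap\{a<x_i<b\})
    =\phi(A\cap\{x_i<b\})+\phi(A\cap\{x_i>a\}).
  \]
  Indeed, let $K$ be the convex hull of four bodies attaining these
  maxima, and apply additivity to $K\cap\{x_i\le b-\eta\}$ and
  $K\cap\{x_i\ge a+\eta\}$ with small $\eta>0$.

  The non-decreasing right-continuous step function
  $r\mapsto\phi(B_r(y))$ jumps at some $r\in(0,\|x-y\|]$. Put $B=B_r(y)$
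  and, for bounded open boxes $O$,
  \[
    \psi(O)=\phi(O\cap B)-\phi(O\cap\inter B)\ge0.
  \]
  Then $\psi(O)>0$ if $O\supset B$. By the above identity,
  $\psi(O)\le\psi(O')+\psi(O'')$ when $O$ is cut into two overlapping
  boxes $O'$ and $O''$. Also, $\psi(O)$ does not change if $O$ is
  slightly shrunk. Hence there are boxes $O_n$ with $\psi(O_n)>0$,
  $\overline{O_{n+1}}\subset O_n$ and diameters tending to zero. They
  all hit $\partial B$, so their common point $z$ lies on $\partial B$.
  For large $n$,
  \[
    \phi(O_n\cap\inter B)<\phi(O_n\cap B)=f(z).
  \]

  Let $u=(y-z)/r$. Since $f(z)>0$, it remains to check
  \eqref{eq:contact} for nonempty $L$. Put $K=\conv(L\cup\{z\})$. The
  section $K_t=\{w\in K\colon\langle u,w-z\rangle=t\}$ lies within
  distance $ct$ of $z$ for a constant $c$, and so is contained in
  $O_n\cap\inter B$ for small $t>0$. Cutting $K$ along this section
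  gives $\phi(K)\ge\phi(L)+f(z)-\phi(K_t)>\phi(L)$.
\end{proof}

\section{The structure of valuations in dimension three}
\label{sec:three}

For a closed convex set $C$ and $x\in C$, let
$\NC_C(x)=\{u\colon C\cap H_u^+(x)=\emptyset\}$ be the normal cone, and
let $\NC_C(x)=\emptyset$ if $x\notin C$. A family of sets is
\emph{locally finite} if each convex body hits finitely many of its
members. As in \cite{IMV25}, for two such families we say that $(C_n^-)$
is \emph{admissible} with respect to $(C_n^+)$ if
\[
  m(x,u):=\sum_n\1_{\NC_{C_n^+}(x)}(u)-\sum_n\1_{\NC_{C_n^-}(x)}(u)\ge0
  \quad\text{for all }x,u.
\]

\begin{theorem}
  \label{thm:three}
  A function $\phi\colon\Kthree\to\Z$ belongs to $\M^3$ if and only if
  it has the form \eqref{eq:repr} for two locally finite families of
  nonempty closed convex sets, with $(C_n^-)$ admissible with respect to
  $(C_n^+)$. In this case, for each $W\in\Kthree$, the valuation
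  $\phi|_W$ has such a representation in which the number of terms is
  bounded by a function of $\phi(W)$ alone.
\end{theorem}

By Proposition~\ref{prp:single}, two pairs of families define the same
valuation exactly when they give the same function
$\sum_n\1_{C_n^+}-\sum_n\1_{C_n^-}$. The proof of the theorem uses the
following class of graphs.

\begin{definition}
  \label{def:graph}
  A finite graph is a \emph{half-space graph} if one can assign a point
  $x_v\in\R^3$ to each vertex $v$ and a vector $u_e\in\R^3$ to each edge
  $e$ so that the following holds. Write $v\prec e$ if
  $\langle u_e,x_v\rangle>1$. Then, for each edge $e$, the set
  $\{v\colon v\prec e\}$ splits into two parts, each containing one end
  of $e$, such that every vertex of one part is adjacent to every vertex
  of the other.
\end{definition}

Let $\pi(x)=x/\|x\|$. We draw an edge $ab$ on the unit sphere as the arc
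$\pi[x_a,x_b]$. For vertices $a,b,a',b'$ and edges $e,e'$, we have
\begin{equation}
  \label{eq:sep}
  \left.
    \begin{aligned}
      a,b&\prec e, & a',b'&\not\prec e\\
      a',b'&\prec e', & a,b&\not\prec e'
    \end{aligned}
  \right\}
  \quad\Longrightarrow\quad
  \pi[x_a,x_b]\cap\pi[x_{a'},x_{b'}]=\emptyset,
\end{equation}
because $\langle u_e-u_{e'},\cdot\rangle$ is positive on the first
segment and negative on the second. We combine this with the van
Kampen--Flores theorem, see \cite{M03}: under any continuous map of
$K_5$ or $K_{3,3}$ to the plane, the images of some two edges without a
common vertex intersect. It applies to our drawings, since finitely many
arcs do not cover the sphere.

\begin{proposition}
  \label{prp:colour}
  The chromatic number of a half-space graph is bounded by a function of
  its clique number.
\end{proposition}

This is proved in Section~\ref{sec:graphs}. By the de Bruijn--Erd\H os
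compactness theorem, the bound extends to infinite graphs all of whose
finite induced subgraphs are half-space graphs. We deduce three lemmas.

\begin{lemma}
  \label{lem:cover}
  Let $\phi=\phi|_W\in\M^3$ with $W\in\Kthree$. There are convex bodies
  $D_1,\dots,D_c\subset W$, with $c$ bounded in terms of $\phi(W)$, such
  that each contact element $(z,u)$ satisfies $u\in\NC_{D_j}(z)$ for
  some $j$.
\end{lemma}
\begin{proof}
  For contact elements $\sigma=(z,u)$ and $\tau=(z',u')$, put
  $H_\sigma=H_u^+(z)$ and write $\sigma\to\tau$ if $z'\in H_\sigma$.
  Join $\sigma$ and $\tau$ by an edge if $\sigma\to\tau$ or
  $\tau\to\sigma$.

  Let $N=\phi(W)$. Every tournament on $2^N$ vertices contains a
  transitive one on $N+1$ vertices. A clique of size $2^N$ would
  therefore contain elements $\sigma_i=(z_i,u_i)$, $0\le i\le N$, with
  $\sigma_i\to\sigma_j$ for $i<j$. Repeated use of \eqref{eq:contact}
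  gives $\phi(\conv\{z_0,\dots,z_N\})\ge N+1$, which is impossible. Thus
  the clique number is less than $2^N$.

  Split the contact elements into six classes, in each of which
  $\langle u,w\rangle>0$ for a fixed vector $w$. Take finitely many
  elements of one class and put $x_\sigma=z+\eps u+Tw$, with $T$ so
  large that always $\langle u,x_\sigma\rangle>0$. For small $\eps>0$,
  the number
  \[
    \langle u,x_\tau-x_\sigma\rangle
    =\langle u,z'-z\rangle-\eps\bigl(1-\langle u,u'\rangle\bigr)
  \]
  is positive if $\sigma\to\tau$, zero if $H_\tau=H_\sigma$, and
  negative otherwise. For an edge $e$, choose an end $\sigma=(z,u)$
  pointing to the other end, and let
  $u_e=u/(\langle u,x_\sigma\rangle-\eta)$ with small $\eta>0$. Then
  $\{\tau\colon\tau\prec e\}$ is the disjoint union of
  $\{\tau\colon H_\tau=H_\sigma\}$ and $\{\tau\colon\sigma\to\tau\}$,
  and these two parts satisfy Definition~\ref{def:graph}.

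  By Proposition~\ref{prp:colour}, the contact elements can be properly
  coloured with $c$ colours, where $c$ depends only on $N$. Let $D_j$ be
  the closed convex hull of the points $z$ of the elements of colour
  $j$. If $(z,u)$ has colour $j$, then $D_j$ contains $z$ and misses
  $H_u^+(z)$.
\end{proof}

In the next two lemmas, $D,E_1,\dots,E_m\in\Kthree$ and
\[
  X=D\setminus(E_1\cup\dots\cup E_m).
\]
We write $\Hc^i$ for singular cohomology with coefficients in $\Z/2\Z$.
For $m\ge2$, the sets $X'=D\setminus\bigcup_{j<m}E_j$ and
$X''=D\setminus E_m$ are open in $D$, and $X'\cap X''=X$. The
Mayer--Vietoris sequence
\begin{equation}
  \label{eq:mv}
  \Hc^i(X')\oplus\Hc^i(X'')\longrightarrow\Hc^i(X)
  \overset{\delta}{\longrightarrow}\Hc^{i+1}(X'\cup X'')
\end{equation}
is exact and commutes with restriction to a convex body $D'\subset D$.
Each of $X'$, $X''$ and $X'\cup X''=D\setminus\bigcup_{j<m}(E_j\cap E_m)$
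is obtained from $D$ by removing fewer than $m$ convex bodies.

\begin{lemma}
  \label{lem:cohom}
  Let $i\ge1$ and $\alpha\in\Hc^i(X)$. Then $D$ is a finite union of
  convex bodies $D'$ such that $\alpha$ vanishes on each $X\cap D'$.
  Their number is bounded in terms of $m$.
\end{lemma}
\begin{proof}
  We use induction on $m$, for all $i$ at once. The case $m=0$ is
  trivial. For $m\ge2$, first cover $D$ by bodies on which
  $\delta\alpha$ vanishes. On each of them, \eqref{eq:mv} expresses
  $\alpha$ as a sum of classes coming from $X'$ and $X''$, and two
  further subdivisions make these vanish. It remains to treat $m=1$. Put
  $E=E_1\cap D$. If $E=\emptyset$, then $X$ is convex, so we may assume
  that $0\in E\ne D$.

  Let $i\ge2$. Cut $D$ into two bodies $D'$ by a plane through $0$. If
  $E$ misses the relative interior of $D'$, then $D'\setminus E$ is
  star-shaped. Otherwise, projecting from a relative interior point
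  lying in $E$ deforms $D'\setminus E$ onto the part of the relative
  boundary outside $E$. This is an open subset of a sphere of dimension
  at most one, or a proper open subset of a two-dimensional sphere. In
  all cases, $\Hc^i(D'\setminus E)=0$.

  Let $i=1$, and let $\rho\colon\widetilde X\to X$ be the double
  covering classified by $\alpha$. Put
  \[
    E^\circ=\{u\colon\langle u,x\rangle\le1\text{ for all }x\in E\},
    \qquad X_u=\{x\in D\colon\langle u,x\rangle>1\}.
  \]
  Each segment in $X$ lies in some $X_u$ with $u\in E^\circ$. Since
  $X_u$ is convex, the covering has two separate sheets over it. Join
  $a,b\in\widetilde X$ by an edge if $[\rho(a),\rho(b)]\subset X$ and
  the lift of this segment starting at $a$ does not end at $b$. Two
  points over $X_u$ are adjacent exactly when they lie on different
  sheets. Hence all finite induced subgraphs are half-space graphs: take
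  $x_a=\rho(a)$, and choose $u_e\in E^\circ$ so that both ends of $e$
  lie over $X_{u_e}$. No clique has three vertices over one $X_u$. By
  \eqref{eq:sep}, a clique of size five would thus give a drawing of
  $K_5$ forbidden by the van Kampen--Flores theorem. So
  Proposition~\ref{prp:colour} provides a proper colouring of
  $\widetilde X$ with an absolutely bounded number of colours.

  For a colour class $S$, let $D'$ be the closed convex hull of
  $E\cup\rho(S)$. These bodies cover $D$. If $u\in E^\circ$ and $X_u$
  hits $D'$, then $S$ has points over $X_u$. They all lie on one sheet,
  which defines a section $s_u\colon X_u\to\widetilde X$. For
  $z\in D'\cap X_u$, the point $s_u(z)$ is obtained by lifting the
  segment $[\rho(a),z]$ from any $a\in S$ over $X_u$. The same $a$
  serves for all nearby $u$. Thus $s_u(z)$ is locally constant, hence
  constant, on the convex set $\{u\in E^\circ\colon z\in X_u\}$. The
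  sections $s_u$ therefore glue to a continuous section over
  $X\cap D'$, and $\alpha$ vanishes there.
\end{proof}

Let $\U$ be the family of sets whose indicators are finite sums of terms
$\pm\1_C$ with $C\in\Kthree$. Since $\1_C\1_{C'}=\1_{C\cap C'}$, it is
closed under finite unions, intersections and differences.

\begin{lemma}
  \label{lem:cells}
  Every set $\Omega\subset X$ which is both open and closed in $X$
  belongs to $\U$. The number of terms needed is bounded in terms of
  $m$.
\end{lemma}
\begin{proof}
  The case $m=0$ is trivial. For $m=1$, the set $\Omega\cup(D\cap E_1)$
  is compact. It is also convex: on a segment joining two of its points,
  each component of the part outside $E_1$ contains an endpoint, and so
  lies in $\Omega$. Hence $\Omega\in\U$.

  Let $m\ge2$. All spaces in \eqref{eq:mv} are locally path-connected,
  so $\Hc^0$ consists of the locally constant functions. Apply
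  Lemma~\ref{lem:cohom} to $\delta\1_\Omega\in\Hc^1(X'\cup X'')$. For
  each resulting body $D'$, exactness gives
  $\Omega\cap D'=X\cap(\Omega'\mathbin\triangle\Omega'')$, where
  $\Omega'$ is open and closed in $X'\cap D'$, and $\Omega''$ is open
  and closed in $X''\cap D'$. By induction, $\Omega\cap D'\in\U$. Now
  take the union over $D'$. The number of set operations used depends
  only on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
  It is remarked in \cite{IMV25} that admissibility and monotonicity of
  \eqref{eq:repr} are equivalent in every dimension. We include a short
  proof.

  \emph{Sufficiency.} By local finiteness, \eqref{eq:repr} is an
  integer-valued $\sigma$-continuous valuation, and $f(x)=m(x,0)\ge0$.
  Let $\emptyset\ne K\subset L$. Enlarging both bodies slightly, we may
  assume that they are smooth and strictly convex and that
  $K\subset\inter L$. The bodies $K_t=(1-t)K+tL$ are then smooth and
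  strictly convex, and $\bigcup_{s<t}K_s=\inter K_t$ for $0<t\le1$. A
  closed convex set $C$ is first hit at time $t$ exactly when
  $u(x)\in\NC_C(x)$ for some $x\in\partial K_t$, where $u(x)$ is the
  inner unit normal of $K_t$, and this $x$ is unique. So the jump of the
  step function $\phi(K_t)$ at $t$ equals
  $\sum_{x\in\partial K_t}m(x,u(x))\ge0$, and $\phi(K)\le\phi(L)$.

  \emph{Necessity.} By \eqref{eq:grid}, it suffices to represent
  $\phi=\phi|_W$ by boundedly many convex bodies; intersecting with $W$,
  we may then take them inside $W$. Let $D_1,\dots,D_c$ be as in
  Lemma~\ref{lem:cover}, and partition $W$ into the cells
  \[
    X_J=\Bigl(W\cap\bigcap_{j\in J}D_j\Bigr)\setminus
    \bigcup_{j\notin J}D_j,\qquad J\subset\{1,\dots,c\}.
  \]
  We claim that $f$ is locally constant on $X_J$. Given $x\in X_J$,
  choose $\eps$ so that $\phi(B_\eps(x))=f(x)$ and $B_{2\eps}(x)$ misses
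  all $D_j$ with $j\notin J$. Let $y\in X_J\cap B_\eps(x)$, so that
  $f(y)\le f(x)$. If the inequality is strict,
  Proposition~\ref{prp:contact} gives a contact element $(z,u)$ with
  $z\in B_{2\eps}(x)$ and $y\in H_u^+(z)$. Then some $D_j$ contains $z$
  but not $y$. The first property implies $j\in J$ and the second
  $j\notin J$, which proves the claim.

  By Lemma~\ref{lem:cells}, the sets $\{x\in X_J\colon f(x)\ge k\}$,
  $1\le k\le\phi(W)$, belong to $\U$. Adding their indicators, we write
  $f$ as a sum of terms $\pm\1_C$ whose number is bounded in terms of
  $\phi(W)$. Proposition~\ref{prp:single} yields \eqref{eq:repr}.

  Finally, suppose that \eqref{eq:repr} is monotone, and fix $x$ and
  $u$. Take a ball $B_\eps(x)$ hitting only those $C_n^\pm$ which
  contain $x$. Take a convex body $K\subset B_\eps(x)\cap H_u^+(x)$
  hitting each of these sets that hits $H_u^+(x)$. Then
  $m(x,u)=\phi(B_\eps(x))-\phi(K)\ge0$.
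\end{proof}

\section{Colouring half-space graphs}
\label{sec:graphs}

We recall Burling's graphs $G_k$ in the form used in \cite{P14}. Each
comes with a family of nonempty independent sets, called \emph{probes}.
The graph $G_1$ is a single vertex, which forms its only probe. To obtain
$G_{k+1}$, take an outer copy of $G_k$ and, for each of its probes $P$, a
disjoint inner copy of $G_k$. For each probe $Q$ of this inner copy, add
a vertex $v_Q$ with neighbourhood $Q$. The probes of $G_{k+1}$ are all
the resulting sets $P\cup Q$ and $P\cup\{v_Q\}$.

A class of graphs has \emph{finite asymptotic dimension} if there is $k$
with the following property. For every $r$ there is $R$ such that each
graph in the class has a vertex colouring with $k$ colours in which
every monochromatic sequence with consecutive distances at most $r$ has
diameter at most $R$. We use two results.
\begin{enumerate}[(A)]
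\item The class of finite string graphs, that is, intersection graphs of
  path-connected planar sets, has finite asymptotic dimension
  \cite[Theorem~1.2]{D25}.
\item Suppose that a class of finite graphs is closed under induced
  subgraphs, has finite asymptotic dimension, and does not contain some
  $G_k$. Then the chromatic number of its members is bounded by a
  function of their clique number \cite[Theorem~1.4]{ABD26}.
\end{enumerate}
In the notation of \cite{ABD26}, our $G_k$ is $B_{k+1}$ with its marked
vertices deleted. Our task is to show that some $G_k$ is not a
half-space graph.

\begin{lemma}
  \label{lem:gamma}
  For each $n$, some $G_k$ has an induced subgraph $\Gamma_n$ of the
  following kind. Its vertices are partitioned into an independent set
  $I=I_1\cup\dots\cup I_5$, with disjoint four-element sets $I_r$, and
  $n$ induced trees $T_i$ with no edges between different trees.
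  Moreover,
  \begin{enumerate}[(a)]
  \item $T_i$ consists of five paths of length at least two, called
    legs, leading from a common centre $q_i$ to tips
    $c_{i1},\dots,c_{i5}$ and otherwise disjoint;
  \item the set of neighbours of $c_{ir}$ in $I$ is $I_r$;
  \item for each path in $T_i$ which has at most three vertices and
    avoids $c_{ir}$, at most one vertex of $I_r$ has a neighbour on it.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For large $k$, take a chain $F_0\subset F_1\subset\dots\subset F_{201}$
  with $F_t\cong G_{k+t}$, where $F_{t-1}$ is the inner copy belonging
  to a probe $P_t$ of the outer copy in $F_t$. Choose $p_t\in P_t$ and
  put
  \[
    I_r=\{p_{40r-30},\,p_{40r-20},\,p_{40r-10},\,p_{40r}\}.
  \]
  Let $q_1,\dots,q_n$ be distinct vertices $v_Q$ added in the last step
  of the construction of $F_0$. They are pairwise non-adjacent, and each
  $q_i$ lies in a probe $Q_i$ containing none of the others.

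  Start from $Q_i$. At step $t$, replace the current probe $Q$ of
  $F_{t-1}$ either by $P_t\cup Q$ or by $P_t\cup\{v_Q\}$. In the second
  case, \emph{record} the vertex $v_Q$. The $r$-th leg of $T_i$ consists
  of $q_i$ and the vertices obtained by recording exactly at the steps
  \[
    r,\ r+1,\ \dots,\ 40r-30\quad\text{and}\quad 40r+1.
  \]
  Distinct probes lead to distinct probes, and the five legs first
  record at different steps. Thus no vertex is recorded twice.

  The vertex $p_t$ is adjacent to no chosen vertex of $F_t$. Consider a
  vertex recorded at step $t$, and let $s$ be the preceding recording
  step on its leg, with $s=1$ if there is none. Its chosen neighbours in
  $F_t$ are its predecessor on the leg and $p_s,\dots,p_{t-1}$. This
  describes all edges and gives (a) and (b). It also shows that a tree
  vertex other than a tip has at most one neighbour in $I$, and that the
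  vertices of $T_i$ with a neighbour in $I$ are at distance at least ten
  from each other in $T_i$. This gives (c).
\end{proof}

\begin{lemma}
  \label{lem:exclude}
  For large $n$, the graph $\Gamma_n$ is not a half-space graph.
\end{lemma}
\begin{proof}
  Suppose it is. Definition~\ref{def:graph} implies that
  \begin{equation}
    \label{eq:adj}
    v\prec e\quad\Longrightarrow\quad
    v\text{ is adjacent to an end of }e.
  \end{equation}
  Say that $p\in I_r$ \emph{links} two trees $T_i$ and $T_j$ if
  $c_{jr}\prec c_{ir}p$ or $c_{ir}\prec c_{jr}p$. By the pigeonhole
  principle and Ramsey's theorem, there are four trees, renamed
  $T_0,\dots,T_3$, with two properties. Any two of them are linked by
  the same vertices, and for $a,b\in I_r$ the validity of
  $b\prec c_{ir}a$ does not depend on $i$.

  Call $r$ \emph{primal} if at least two vertices of $I_r$ are linking,
  and \emph{dual} if there are distinct $a_r,b_r\in I_r$ with
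  $b_r\prec c_{ir}a_r$. Each $r$ is primal or dual. Otherwise, three
  non-linking vertices of $I_r$ and the tips $c_{1r},c_{2r},c_{3r}$ span
  a $K_{3,3}$ in which $v\prec e$ holds only for the ends of $e$, and
  \eqref{eq:sep} contradicts the van Kampen--Flores theorem. So three
  indices are of the same kind. As (a)--(c) are symmetric, we may assume
  that these are $1,2,3$.

  In each case, we construct curves $\gamma_{ir}$, $1\le i,r\le3$,
  forming a drawing of $K_{3,3}$. We show that
  $\gamma_{ir}\cap\gamma_{js}=\emptyset$ whenever $i\ne j$ and $r\ne s$,
  which is again a contradiction.

  \emph{Primal case.} Let $\gamma_{ir}$ be the image under $\pi$ of the
  polygonal line through the points $x_v$, where $v$ runs along the
  $r$-th leg of $T_i$ from $q_i$ to $c_{ir}$ and then moves to $c_{0r}$.
  Edges of different trees have disjoint arcs by \eqref{eq:adj} and
  \eqref{eq:sep}. For each linking $p\in I_r$, one of the edges
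  $c_{ir}p$ and $c_{0r}p$, call it $e_p$, satisfies
  $c_{ir},c_{0r}\prec e_p$. Given an edge $e'$ of the $s$-th leg of
  $T_j$, property (c) lets us choose $p$ adjacent to neither end of
  $e'$. Then \eqref{eq:adj} and \eqref{eq:sep}, applied to $e_p$ and
  $e'$, show that the last arc of $\gamma_{ir}$ misses the arc of $e'$.
  The same holds with the two curves exchanged. The two last arcs are
  disjoint for the same reason, since $c_{js}$ and $c_{0s}$ are adjacent
  to no end of $e_p$, and vice versa.

  \emph{Dual case.} Let $e_i$ be the first edge of the fourth leg of
  $T_i$, and let $w_{ir}$ be the edge $c_{ir}a_r$. Let $\gamma_{ir}$ be
  the image under $\pi$ of the polygonal line through the vectors $u_e$,
  where $e$ runs through $e_i$, the successive edges of the $r$-th leg
  of $T_i$, then $w_{ir}$, and finally $w_{0r}$. Each segment
  corresponds to two edges, and we label it by a vertex which is $\prec$
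  both of them. The last segment has the two labels $a_r$ and $b_r$. Any
  other segment is labelled by the common end of its two edges.

  We show that, for any segments of $\gamma_{ir}$ and $\gamma_{js}$, the
  first has a label $v$ which is $\prec$ neither edge of the second. By
  symmetry, the second then has a similar label $v'$. The function
  $\langle\cdot,x_v-x_{v'}\rangle$ has opposite signs on the two
  segments, so their arcs are disjoint.

  Suppose that the first segment is labelled by a vertex $v$ of the
  $r$-th leg of $T_i$. By \eqref{eq:adj}, $v\not\prec e$ for all edges
  $e$ of $T_j$. Assume that $v\prec w_{ls}$ with $l\in\{0,j\}$. In the
  partition from Definition~\ref{def:graph}, $v$ lies in the part of
  $c_{ls}$, to which it is not adjacent. Likewise, $b_s$ lies in the
  part of $a_s$. Thus $v$ is adjacent to both $a_s$ and $b_s$, contrary
  to (c).

  Now let the first segment be the last one of $\gamma_{ir}$. By
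  \eqref{eq:adj}, $a_r,b_r\not\prec w_{ls}$ for all $l$. The edges of
  the second segment that lie in $T_j$, if any, form a path as in (c).
  So one of $a_r,b_r$ has no neighbour on it, and this is the required
  label.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:colour}]
  Half-space graphs are closed under induced subgraphs, so by the two
  lemmas they do not include every $G_k$. Given a half-space graph $G$,
  assign to each vertex the union of the arcs of its edges; an isolated
  vertex receives a new point of its own. The intersection graph $G'$ of
  these sets is a string graph containing $G$. By \eqref{eq:adj} and
  \eqref{eq:sep}, two edges whose arcs meet have equal or adjacent ends.
  Hence the graph distances satisfy $d_{G'}\le d_G\le3d_{G'}$. By (A),
  half-space graphs have finite asymptotic dimension, and (B) applies.
\end{proof}

\section{Counterexamples in dimension four}
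\label{sec:four}

Both constructions below are given in $\R^4$. They apply to each $d>4$
on embedding $\R^4$ in $\R^d$ and passing to $\phi(\cdot\cap\R^4)$. The
first one shows in a simple way that \eqref{eq:repr} fails. It uses the
neighbourliness of the moment curve, a familiar source of
counterexamples on coverings by convex sets, cf.\ \cite{KPS90}.

\begin{example}
  \label{ex:moment}
  Let $\gamma(t)=(t,t^2,t^3,t^4)$ and $x_i=\gamma(1/i)$, $i\ge1$. Let
  $C$ be the closed convex hull of the points $(x_i+x_j+x_k)/3$ with
  $i<j<k$, and let $C_i=\conv(C\cup\{x_i\})$. Define
  \[
    \phi(K)=2\chi(K\cap C)+\sum_{i\ge1}
    \bigl(\chi(K\cap C_i)-\chi(K\cap C)\bigr).
  \]
  If $K$ hits $C$, then $\phi(K)=2$. Otherwise, $\phi(K)$ counts the
  $C_i$ hit by $K$, and $K$ lies in an open half-space missing $C$. Such
  a half-space contains at most two points $x_i$, and so hits at most
  two sets $C_i$. It follows that $\phi\in\M^4$.

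  For $i\ne j$, consider the affine function with value
  $(t-1/i)^2(t-1/j)^2$ at $\gamma(t)$. It vanishes on $[x_i,x_j]$, and
  has a positive lower bound on the other points $x_k$ and hence on $C$.
  Thus $f(x_i)=1$, while $f=0$ on the open segment $(x_i,x_j)$. If
  \eqref{eq:repr} held, local finiteness would give two points $x_i,x_j$
  lying in exactly the same sets $C_n^\pm$. These sets are closed and
  convex, so the points of $(x_i,x_j)$ near $x_i$ would also lie in
  exactly those sets. This is a contradiction.
\end{example}

\begin{theorem}
  \label{thm:four}
  For each $d\ge4$, there is $\phi\in\M^d$ with values in $\{0,1,2\}$
  which is not of the form \eqref{eq:measure} for any locally finite
  signed measure $\mu$.
\end{theorem}

The proof uses two standard devices: van der Corput's digit-reversal
sets, and an exponential change of coordinates which turns rectangles
into half-spaces.

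\begin{proof}
  \emph{A system of lines.} For $k\ge2$, let $L=3k^2$ and
  $S_k=\{0,\dots,k-1\}^L$. A \emph{line} is a $k$-point subset obtained
  by varying one coordinate; $S_k$ has $n_k=Lk^{L-1}$ lines. Two
  distinct lines share at most one point, and three pairwise
  intersecting lines have a common point. Order each line by its varying
  coordinate.

  Mark a point $v_\ell$ on each line $\ell$, uniformly and independently.
  Given $\omega\subset S_k$, let $N(\omega)$ count the lines for which
  $v_\ell$ is the last point of $\omega\cap\ell$. Each line is counted
  with probability at most $1/k$. By Chernoff's bound,
  $N(\omega)\ge2n_k/k$ has probability at most
  $\exp(-n_k/(3k))=\exp(-k^L)$. There are $2^{k^L}$ sets $\omega$, so we
  can fix the marks in such a way that
  \begin{equation}
    \label{eq:marks}
    N(\omega)\le2n_k/k\quad\text{for all }\omega\subset S_k.
  \end{equation}
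  The sets $\{v_\ell\}$ and $\ell\setminus\{v_\ell\}$ are called the two
  \emph{parts} of $\ell$. Let $S$ be the disjoint union of all $S_k$.

  \emph{Embedding.} Give $a\in S_k$ the planar coordinates
  \[
    \xi=\xi_k+\sum_{j=1}^La_jk^{L-j},\qquad\eta=\sum_{j=1}^La_jk^{j-1},
  \]
  where the integers $\xi_k$ place different $S_k$ in disjoint vertical
  strips. Let $[\xi^-,\xi^+]\times[\eta^-,\eta^+]$ be the bounding
  rectangle of a line $\ell$ in direction $j$. It contains no other
  point of $S$, since its $\xi$-range fixes the digits before $j$ and
  its $\eta$-range those after $j$.

  Identify $\R^4$ with the affine hull of the simplex
  $\Delta=\{(y_0,\dots,y_4)\colon y_i\ge0,\ \sum y_i=1\}$. Identify each
  point of $S$ with the point of $\Delta$ proportional to
  $(1,25^\xi,25^{-\xi},25^\eta,25^{-\eta})$. The function
  \[
    g_\ell(y)=25^{-\xi^+}y_1+25^{\xi^-}y_2+25^{-\eta^+}y_3+25^{\eta^-}y_4
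  \]
  satisfies $g_\ell\le4y_0$ on $\ell$ and $g_\ell\ge25y_0$ on
  $S\setminus\ell$. Define the nonempty convex body
  \[
    C=\{y\in\Delta\colon g_\ell(y)\ge5y_0\text{ for all lines }\ell\}.
  \]

  If an affine function $h$ is non-positive on $C$, then
  $S\cap\{h>0\}$ is contained in a line. It suffices to check this for
  each nonempty finite subset $T$. As $\conv T$ misses $C$, Helly's
  theorem gives at most five of the inequalities $g_\ell\ge5y_0$ with no
  common solution in $\conv T$. By separation, some convex combination
  of these $g_\ell$ is less than $5y_0$ on $\conv T$. For the line with
  the largest weight we get $g_\ell<25y_0$ on $T$, and so
  $T\subset\ell$.

  \emph{The valuation.} For finite $T\subset S$, put
  $\widehat T=\conv(C\cup T)$ and
  $\beta_T=\chi|_{\widehat T}-\chi|_C$. With $T$ running over the parts
  of all lines, define
  \begin{equation}
    \label{eq:example}
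    \phi=2\chi|_C+\sum_{s\in S}\beta_{\{s\}}
    +\sum_T\Bigl(\beta_T-\sum_{s\in T}\beta_{\{s\}}\Bigr).
  \end{equation}
  All $\beta_T$ vanish on bodies hitting $C$. An open half-space missing
  $C$ contains finitely many points of $S$, each on finitely many lines,
  so only finitely many terms contribute on its subsets. Thus $\phi$ is
  an integer-valued $\sigma$-continuous valuation. We claim that
  \begin{equation}
    \label{eq:max}
    \phi(K)=\max_\ell\ \card\{T\colon T\text{ is a part of }\ell,\
    K\cap\widehat T\ne\emptyset\}.
  \end{equation}
  This will show that $\phi$ is monotone with values in $\{0,1,2\}$.

  We may assume that $K$ is nonempty and misses $C$. The affine
  functions $h$ with $h>0$ on $K$ and $h\le0$ on $C$ form a nonempty
  convex set. Call the corresponding sets $S\cap\{h>0\}$ \emph{traces},
  and let $V$ be their intersection. Call a part $T$ \emph{active} if
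  $K$ hits $\widehat T$; by separation, this means that every trace
  meets $T$. Then \eqref{eq:example} reads
  \[
    \phi(K)=\card V+\sum_{T\text{ active}}\bigl(1-\card(T\cap V)\bigr).
  \]
  If an active part $T$ misses $V$, then some trace contains two points
  of $T$, and so lies in the line of $T$. Indeed, otherwise the open
  conditions $h(s)>0$, $s\in T$, would partition a connected set of
  functions, and one of these points $s$ would belong to $V$.

  Suppose first that all traces lie in one line $\ell$. An active part
  of another line meets $\ell$ in a single point, which belongs to $V$.
  Hence both sides of \eqref{eq:max} equal the number of active parts of
  $\ell$.

  In the remaining case, $\card V\le1$ and no line has two active parts.
  If $V=\{w\}$, then every active part contains $w$: otherwise some
  trace lies in its line, so the other part of this line contains $w$
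  and is active. Both sides of \eqref{eq:max} are then $1$. If
  $V=\emptyset$, we must show that at most one part is active. Suppose
  that distinct lines $\ell$ and $\ell'$ have active parts. Some trace
  lies in $\ell$ and meets $\ell'$, so these lines share a point $w$.
  Every trace meets both of them and is contained in a line. Since
  pairwise intersecting lines are concurrent, every trace contains $w$.
  This contradiction proves \eqref{eq:max}.

  \emph{Absence of a measure.} Suppose that \eqref{eq:measure} holds,
  and let $\nu$ be the total variation measure of $\mu$ on $\C_\Delta$.
  Fix a line $\ell$, write $v=v_\ell$, and let $R$ be the set of points
  of $\ell$ after $v$. Choose $\lambda\in[1,5]$ so that
  \[
    h(y)=5y_0-g_\ell(y)-\lambda\,25^{\xi(v)}y_2
  \]
  vanishes at $v$. Then $h\le0$ on $C$, $h\ge(1-\lambda/25)y_0>0$ on
  $R$, and $S\cap\{h>0\}\subset\ell\setminus\{v\}$. Put
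  $K=\conv(\{v\}\cup R)$ and $K_t=K\cap\{h\ge t\}$, so that
  $K_t\uparrow K\setminus\{v\}$ as $t\downarrow0$. If $R\ne\emptyset$,
  then \eqref{eq:max} gives $\phi(K)=2$ and $\phi(K_t)\le1$. If
  $R=\emptyset$, then $\phi(K)\ge1$ and $K_t=\emptyset$. In both cases,
  \[
    \mu\bigl(\{F\colon F\cap K=\{v\}\}\bigr)
    =\phi(K)-\lim_{t\downarrow0}\phi(K_t)\ge1.
  \]
  For each $F$ in this family, $v_\ell$ is the last point of
  $F\cap\ell$. Summing over the lines of $S_k$ and using
  \eqref{eq:marks}, we obtain
  \[
    n_k\le\int N(F\cap S_k)\,\nu(\mathrm dF)\le\frac{2n_k}k\,\nu(\C_\Delta).
  \]
  Since $k$ is arbitrary, $\nu(\C_\Delta)=\infty$, contrary to local
  finiteness.
\end{proof}

The set of values cannot be reduced to $\{0,1\}$. Indeed, if
$\phi\in\M^d$ and $\phi\le M$, then the set $\{f=M\}$ is closed by
Proposition~\ref{prp:local}. It is also convex, since
\begin{equation}
  \label{eq:core}
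  f(z)=\phi([x,z])+\phi([z,y])-\phi([x,y]),\qquad z\in[x,y].
\end{equation}
For $M=1$, Proposition~\ref{prp:single} gives
$\phi=\chi(\cdot\cap\{f=1\})$.

\section{Valuations in arbitrary dimension}
\label{sec:all}

In Example~\ref{ex:moment}, a convex body may hit infinitely many of the
sets, but all except finitely many terms cancel in pairs. This is the
only new feature needed in general.

\begin{definition}
  \label{def:balanced}
  Consider a finite or infinite sequence of pairs $(C_n^+,C_n^-)$ of
  possibly empty convex bodies.
  \begin{enumerate}[(i)]
  \item It is \emph{balanced} if, for each $K\in\Kd$, there is $\eps>0$
    such that, for all but finitely many $n$, either both sets $C_n^\pm$
    hit $K$ or both miss $K^\eps$.
  \item A balanced sequence is \emph{admissible} if each $x\in\R^d$ has
    a neighbourhood in which all convex bodies $K$ satisfy
    \[
      \sum_n\bigl(\chi(K\cap C_n^+)-\chi(K\cap C_n^-)\bigr)
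      \le\sum_n\bigl(\1_{C_n^+}(x)-\1_{C_n^-}(x)\bigr).
    \]
  \end{enumerate}
\end{definition}

Locally finite families of convex bodies give a balanced sequence when
each member is paired with $\emptyset$. For them, (ii) agrees with
admissibility as in Section~\ref{sec:three}, since both conditions are
equivalent to monotonicity.

\begin{theorem}
  \label{thm:all}
  Let $d\ge1$. A function $\phi\colon\Kd\to\Z$ belongs to $\M^d$ if and
  only if there is an admissible balanced sequence such that
  \begin{equation}
    \label{eq:pairs}
    \phi(K)=\sum_n\bigl(\chi(K\cap C_n^+)-\chi(K\cap C_n^-)\bigr),
    \qquad K\in\Kd.
  \end{equation}
\end{theorem}
\begin{proof}
  \emph{Sufficiency.} All but finitely many terms vanish simultaneously
  on all bodies between $K$ and $K^\eps$. Hence \eqref{eq:pairs} is a
  $\sigma$-continuous valuation. It is monotone by
  Proposition~\ref{prp:local}.

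  \emph{Necessity.} By the same proposition, any balanced sequence
  representing $\phi$ is admissible. Exchanging the sets in each pair
  changes the sign of \eqref{eq:pairs}. So, by \eqref{eq:grid}, it
  suffices to represent $\phi=\phi|_W$, $W\in\Kd$, by a balanced
  sequence of subsets of $W$.

  We use induction on $M=\max f$. If $M=0$, then $\phi=0$. Let $M\ge1$.
  By Proposition~\ref{prp:local} and compactness, $\phi(Q\cap W)\le M$
  for all faces $Q$ of a fine grid. Using \eqref{eq:grid} and the
  induction hypothesis, we may thus assume that $\phi(W)=M=\max f$. As
  noted at \eqref{eq:core}, $C=\{f=M\}$ is then a nonempty convex body.
  Every convex body hitting $C$ has the value $M$.

  For a nonempty convex body $A\subset C$ and a convex body $K$ missing
  $C$, define the shadow
  \[
    K_A=\{x\in W\colon\conv(A\cup\{x\})\cap K\ne\emptyset\}
    =W\cap\bigcup_{t\ge0}\bigl((1+t)K-tA\bigr).
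  \]
  It is a convex body which contains $K\cap W$ and misses $C$. We claim
  that
  \begin{equation}
    \label{eq:shadow}
    \phi(K_A)=\phi(K).
  \end{equation}
  Let first $A=\{a\}$; we may assume that $\emptyset\ne K\subset W$. The
  body $K'=\conv(K\cup\{a\})$ satisfies $K'\cap K_A=K$, and $K'\cup K_A$
  is the intersection of $W$ with a convex cone with apex $a$. Both $K'$
  and $K'\cup K_A$ have the value $M$, so additivity gives
  \eqref{eq:shadow}. The identity
  $(K_{\{a\}})_A=K_{\conv(A\cup\{a\})}$ extends this to all polytopes
  $A$. For general $A$, take a polytope $P\subset A\subset P^\eps$. Then
  $K_A\subset(K^\eps)_P$, and for small $\eps$ we get
  $\phi(K)\le\phi(K_A)\le\phi(K^\eps)=\phi(K)$.

  Cover $\R^d\setminus C$ by its closed Whitney cubes. The
  inclusion-exclusion formula gives $\1_{W\setminus C}=\sum_j\pm\1_{Q_j}$
  with convex bodies $Q_j\subset W\setminus C$, only finitely many of
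  which hit any compact set missing $C$. By
  Proposition~\ref{prp:single}, $\phi(L)=\sum_j\pm\phi(L\cap Q_j)$ for
  all convex bodies $L$ missing $C$. The induction hypothesis applies to
  each $\phi|_{Q_j}$. Merging the resulting sequences, we obtain pairs
  $(A_n^+,A_n^-)$ in $W$ for which Definition~\ref{def:balanced}(i) and
  \eqref{eq:pairs} hold at every convex body missing $C$.

  Now take the pairs $C_n^\pm=\conv(C\cup A_n^\pm)$, together with $M$
  copies of $(C,\emptyset)$. If $K$ hits $C$, then it hits all
  $C_n^\pm$, and the sum in \eqref{eq:pairs} is $M=\phi(K)$. If $K$
  misses $C$, then $C_n^\pm$ hits $K$ exactly when $A_n^\pm$ hits $K_C$.
  The sum is therefore $\phi(K_C)$, which equals $\phi(K)$ by
  \eqref{eq:shadow}. Finally, $(K^\eps)_C\downarrow K_C$ as
  $\eps\downarrow0$, so Definition~\ref{def:balanced}(i) for the new
  pairs at $K$ follows from the same property of $(A_n^+,A_n^-)$ at
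  $K_C$.
\end{proof}

\section{Open problems}
\label{sec:open}

The bound in Theorem~\ref{thm:three} passes through general colouring
theorems, and we have not tried to estimate it.

\begin{openp}
  How many terms are needed to represent $\phi|_W$ for $\phi\in\M^3$
  with $\phi(W)=N$?
\end{openp}

In the plane, the set $\{f\ge1\}$ meets each convex body in a finite
union of convex sets \cite{IMV25}. Example~\ref{ex:moment} shows that
this is false in $\R^4$, and our proof in $\R^3$ avoids the question.

\begin{openp}
  Does this property hold for all $\phi\in\M^3$?
\end{openp}

Theorem~\ref{thm:four} leaves the integral representation of monotone
valuations open in low dimensions.

\begin{openp}
  Does \eqref{eq:measure} hold for every real-valued monotone
  $\sigma$-continuous valuation in dimensions two and three?
\end{openp}

\end{document}
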